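\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{remark}[definition]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ft}{\mathcal F}
\newcommand{\lap}{\mathcal L}
\newcommand{\obj}{\mathcal O}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Position-blind ptychography]{Uniqueness in position-blind ptychography with a random phase mask}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the recovery of a compactly supported object from diffraction patterns recorded at completely unknown scan positions. Welker et al.\ introduced this problem and asked for a condition which holds with high probability and guarantees uniqueness. We give such a condition for the continuous model in every dimension $d\ge2$. It does not involve the object, and it holds with probability one when the probe is formed by an aperture carrying a random phase mask. Under this condition, a number of patterns depending only on $d$ determines every compactly supported integrable object up to a translation and a constant factor. The true positions need only be distinct, the flux of each exposure may be unknown, and each pattern is needed only on an open set. For objects surrounded by free space the constant factor is determined too. We also show that the object is identifiable from the law of the photon counts at arbitrarily low dose.
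\end{abstract}

\maketitle

\section{Introduction}

In ptychography an object $f$ is illuminated by translates of a probe $g$, and a detector records the diffraction patterns
\begin{equation}\label{def:S}
S_f(x,\omega)=\left|\int_{\R^d}f(t)g(t-x)e^{-2\pi i\omega\cdot t}\,dt\right|^2
\end{equation}
for several scan positions $x$. Recovering $f$ is the phase retrieval problem for the short-time Fourier transform; see \cite{GKR} for a survey. There is an extensive uniqueness theory for known positions. It covers continuous scans \cite{GKR,DJLT}, uniformly discrete sampling sets \cite{DGLT}, and compactly supported objects with band-limited probes, scanned along a set of uniqueness for a Paley--Wiener space \cite{GLS}. In discrete models it covers random probes \cite{CF} and unknown probes \cite{BEE,FC}. Position errors are treated in practice by local refinement of a good initial guess \cite{Maiden,Zhang}.

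In single-particle X-ray imaging no such guess exists. Identical particles cross a focused beam in an uncontrolled way, and each yields one pattern before it is destroyed. Welker, Kuger, Roith, Feng, Burger, Gerkmann and Chapman \cite{Welker} formulated the resulting problem of \emph{position-blind ptychography}: for a known probe and a thin object of fixed orientation, recover the object from patterns whose positions are unknown. They obtained numerical reconstructions using structured illumination and strong learned priors. They also observed that the existing uniqueness results depend on knowing the positions, and posed the open problem of finding a condition that holds with high probability and guarantees uniqueness \cite[Remark 2.1]{Welker}. We know of no earlier uniqueness theorem for this problem. For the analogous question in tomography with unknown view angles, see \cite{BB}.

We solve the problem in the continuous model \eqref{def:S}, with no prior on the object other than compact support. The approach can be explained by the identity
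\begin{equation}\label{eq:lift}
\ft\big(S_f(x,\cdot)\big)(s)=\int_{\R^d} f(t-s)\overline{f(t)}\;g(t-s-x)\overline{g(t-x)}\,dt,
\end{equation}
in which object and probe enter through products of two translates (compare \cite[Proposition 3.4]{GL}). Let $a,b$ be opposite extreme points of the support of $f$. As $s$ approaches $b-a$, the integral sees the probe only through $g(a-x)\overline{g(b-x)}$, and the remaining factor does not depend on $x$. Comparing patterns should therefore give equations for the positions in which the object enters through finitely many parameters. We make this precise for objects of arbitrary roughness, and show that the equations are overdetermined for a random mask.

Extreme lags of an autocorrelation are a classical tool in discrete phase retrieval \cite{Fienup}. Our substitute for them, Lemma \ref{lma:exp}, is in the spirit of Wiman--Valiron theory \cite{Hayman} and of \cite[Chapter 16]{Hormander}. Counting parameters to obtain identifiability is also a standard idea; see for instance \cite{Sontag}.

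\subsection{Notation}

Throughout, $d\ge2$. We write $\hat u=\ft u$ for the Fourier transform with kernel $e^{-2\pi i\omega\cdot t}$, $T_xu=u(\cdot-x)$ and $\tilde u(t)=\overline{u(-t)}$. The dot product on $\C^d$ is bilinear. The class $\obj$ of \emph{objects} consists of all nonzero compactly supported functions in $L^1(\R^d)$.

Fix a nonempty compact set $\Omega\subset\R^d$ which is the closure of its interior, and a continuous aperture function $A:\Omega\to\C$ with $A\not\equiv0$. A \emph{mask} is an element $\phi$ of the Banach space $X=C(\Omega,\R)$. It produces the probe
\begin{equation}\label{def:probe}
g(t)=g_\phi(t)=\int_\Omega A(\xi)e^{i\phi(\xi)}e^{2\pi it\cdot\xi}\,d\xi .
\end{equation}
Probabilities refer to a random mask $\phi=\sum_k\gamma_k\phi_k$. Here the $\phi_k$ span a dense subspace of $X$, the $\gamma_k$ are independent real random variables with densities, and the series is assumed to converge in $X$ almost surely. Thus the mask may be smooth and arbitrarily weak.

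\subsection{Main results}

Since $S_{cT_vf}(x+v,\cdot)=|c|^2S_f(x,\cdot)$, one can at best recover the object up to a translation. If the flux is unknown, a constant factor is lost as well. Our first result says that there is no other ambiguity in the object.

\begin{theorem}\label{thmA}
There is an integer $N_d=O(2^dd^4)$, depending only on $d$, with the following property. Let $N\ge N_d$ and let $x_1,\dots,x_N\in\R^d$ be distinct. Then, for almost every mask, whenever $f,h\in\obj$, $y_j\in\R^d$ and $\lambda_j>0$ satisfy
\begin{equation}\label{eq:data}
S_f(x_j,\cdot)=\lambda_jS_h(y_j,\cdot)
\end{equation}
on some nonempty open set for each $j=1,\dots,N$, there are $c\in\C\setminus\{0\}$ and $v\in\R^d$ with
$$h=cT_vf.$$
Moreover, $y_j=x_j+v$ and $\lambda_j=|c|^{-2}$ with fewer than $N_d$ exceptions.

If a convex body $K$ is fixed in advance, then for almost every mask there are no exceptions for any $f$ whose support has convex hull $K$.
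\end{theorem}

The null set in the first assertion does not depend on $f$, $h$, $y_j$ or $\lambda_j$. No bound on the size of the support or on the position errors is assumed. By the last assertion, for any given object all positions are almost surely determined.

In \cite{Welker} the object lies in free space, so its transmission function has the form $1+f$. The corresponding pattern is
$$I_f(x,\omega)=\big|e^{-2\pi ix\cdot\omega}\hat g(\omega)+\ft(fT_xg)(\omega)\big|^2 .$$

\begin{theorem}\label{thmB}
Let $x_1,\dots,x_N$ be as above, and let $D\subset\R^d$ be an open set which meets both $\R^d\setminus\Omega$ and $\{\xi\in\operatorname{int}\Omega:A(\xi)\ne0\}$. For almost every mask, whenever $f,h\in\obj$, $y_j\in\R^d$ and $\lambda_j>0$ satisfy $I_f(x_j,\cdot)=\lambda_jI_h(y_j,\cdot)$ on $D$ for all $j$, we have $h=T_vf$ for some $v\in\R^d$.
\end{theorem}

Finally, we consider random positions and photon noise. Let $D$ be a nonempty bounded open set and $\nu$ a probability measure on $\R^d\times(0,\infty)$. One exposure consists of drawing a position and a flux $(x,\lambda)$ from $\nu$, and observing only a Poisson process on $D$ with intensity $\lambda S_f(x,\omega)\,d\omega$. Denote the law of this observation by $\Pi(f,\nu)$.

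\begin{theorem}\label{thmC}
Suppose that the position marginal of $\nu$ has no atoms. For almost every mask, whenever $f,h\in\obj$ and $\Pi(f,\nu)=\Pi(h,\nu')$ for some probability measure $\nu'$, we have $h=cT_vf$ for some $c\neq0$ and $v\in\R^d$.
\end{theorem}

Some condition on the probe is necessary. If $A$ is real and $\phi=0$, then $\tilde g=g$ and $S_{\tilde f}(-x,\cdot)=S_f(x,\cdot)$ for all $x$. In that case no number of patterns distinguishes $f$ from its twin $\tilde f$.

Our results concern uniqueness only; we prove no stability estimate and give no algorithm. They are stated for the continuous model, whereas the simulations in \cite{Welker} are discretized. The value of $N_d$ is not optimized: the proof gives $N_2<6\cdot10^4$.

\subsection{Outline}

Section \ref{sec:2} derives two relations between probe values from \eqref{eq:data}. Section \ref{sec:3} defines the condition on the probe and shows that it holds almost surely. Section \ref{sec:4} proves that this condition implies uniqueness and deduces the three theorems. Three lemmas are proved in the appendix.

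\section{Preliminaries on Laplace transforms}\label{sec:2}

\subsection{General theory}

For $u\in\obj$ let
$$\lap u(z)=\int_{\R^d}u(t)e^{z\cdot t}\,dt,\qquad z\in\C^d .$$
Let $C_u$ be the convex hull of the support of $u$, and let $H_u(\theta)=\max_{t\in C_u}\theta\cdot t$. The set $C_u$ has nonempty interior. We use the Titchmarsh--Lions theorem of supports \cite[Theorem 4.3.3]{Hormander}.

\begin{theorem}\label{thm:supports}
If $u_1,u_2\in\obj$, then $u_1*u_2\in\obj$ and $H_{u_1*u_2}=H_{u_1}+H_{u_2}$.
\end{theorem}

A unit vector $\theta$ is \emph{regular} for $u$ if $H_u$ is differentiable at $\theta$ and at $-\theta$. Almost every unit vector is regular. For such $\theta$, the points
$$a_u=\nabla H_u(\theta),\qquad b_u=\nabla H_u(-\theta)$$
are the unique maximizer and minimizer of $\theta\cdot t$ on $C_u$. In particular $a_u\neq b_u$ and $a_{\tilde u}=-b_u$.

\begin{lemma}\label{lma:exp}
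Let $\theta$ be regular for $u_1,\dots,u_m\in\obj$. There is a sequence $z_n\in\C^d$ such that, for every $i$, we have $\lap u_i(z_n)\ne0$ and
$$\frac{\lap u_i(z_n+w)}{\lap u_i(z_n)}\longrightarrow e^{a_{u_i}\cdot w}\qquad\text{locally uniformly in }w\in\C^d.$$
\end{lemma}

\begin{proof}
See Appendix \ref{app:A}.
\end{proof}

\subsection{Band-limited probes}

Let $g$ be any probe of the form \eqref{def:probe}, and put
$$\Gamma_{a,b}(x)=g(a-x)\overline{g(b-x)} .$$
If $\psi$ is $T_xg$ or $\widetilde{T_xg}$, then $\hat\psi$ is integrable and compactly supported, and
\begin{equation}\label{eq:average}
\lap(u\psi)(z)=\int\hat\psi(\xi)\,\lap u(z+2\pi i\xi)\,d\xi .
\end{equation}
Hence $\lap(u_i\psi)(z_n)/\lap u_i(z_n)\to\psi(a_{u_i})$ along the sequence of Lemma \ref{lma:exp}.

For $\psi=T_xg$, the entire function
$$\mathcal S_f(x,z)=\lap(f\psi)(z)\,\lap(\tilde f\tilde\psi)(z)$$
satisfies $\mathcal S_f(x,-2\pi i\omega)=S_f(x,\omega)$. It is not identically zero, because $g$ is real analytic and therefore nonzero almost everywhere. If \eqref{eq:data} holds on an open set, then $\mathcal S_f(x_j,\cdot)=\lambda_j\mathcal S_h(y_j,\cdot)$ on all of $\C^d$. If $f$ and $\tilde f$ are among the functions in Lemma \ref{lma:exp}, then
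\begin{equation}\label{eq:limit}
\frac{\mathcal S_f(x,z_n)}{\lap f(z_n)\,\lap\tilde f(z_n)}\longrightarrow\Gamma_{a_f,b_f}(x)\qquad\text{for every }x\in\R^d.
\end{equation}

\begin{proposition}\label{prop:edge}
Suppose that \eqref{eq:data} holds for all $j$ in a set $J$. Let $\theta$ be regular for $f$ and $h$, and assume that $\Gamma_{a_f,b_f}(x_j)\ne0$ for all $j\in J$. Then one of the following holds.
\begin{enumerate}
\item $\Gamma_{a_h,b_h}(y_j)=0$ for all $j\in J$.
\item There is $c\ne0$ with $\Gamma_{a_f,b_f}(x_j)=c\lambda_j\Gamma_{a_h,b_h}(y_j)$ for all $j\in J$.
\end{enumerate}
\end{proposition}

\begin{proof}
Apply Lemma \ref{lma:exp} to $f,\tilde f,h,\tilde h$, and let $c_n$ be the value of $(\lap h\,\lap\tilde h)/(\lap f\,\lap\tilde f)$ at $z_n$. By \eqref{eq:limit},
$$\Gamma_{a_f,b_f}(x_j)+o(1)=c_n\lambda_j\big(\Gamma_{a_h,b_h}(y_j)+o(1)\big),\qquad j\in J.$$
If (1) fails for some index, then $c_n$ has a finite nonzero limit, and (2) follows.
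\end{proof}

This relation does not separate objects with the same positions and the same extreme points. For these we need the next term of the expansion. Call a functional $\Delta$ \emph{elementary at $p\in\R^d$} if
$$\Delta\psi=m\cdot\nabla\psi(p)\quad(m\in\C^d)\qquad\text{or}\qquad\Delta\psi=\mu\psi(p')\quad(\mu\in\C,\ p'\in\R^d\setminus\{p\}).$$

\begin{proposition}\label{prop:second}
Let $f,h\in\obj$ be linearly independent. Almost every $\theta$ is regular for $f$ and $h$ and has the following property. Suppose that $a_f=a_h=a$ and $b_f=b_h=b$. Suppose also that, for some $\lambda>0$ and all $j\in J$,
$$S_f(x_j,\cdot)=\lambda S_h(x_j,\cdot),\qquad\Gamma_{a,b}(x_j)\ne0 .$$
Then there are $\gamma\in\C$ and functionals $\Delta_1,\Delta_2$, elementary at $a$ and $b$ respectively and not both zero, such that the functions $\psi_j=T_{x_j}g$ satisfy
\begin{equation}\label{eq:second}
\frac{\Delta_1\psi_j}{\psi_j(a)}+\overline{\left(\frac{\Delta_2\psi_j}{\psi_j(b)}\right)}=\gamma
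\end{equation}
for all $j\in J$.
\end{proposition}

\begin{proof}
Fix a set $E\subset\R^d$ of $2d-1$ vectors, any $d$ of which are linearly independent. For $\ell\in E$ put
$$W_\ell=f*((\ell\cdot t)h)-h*((\ell\cdot t)f),\qquad\text{so that}\quad\lap W_\ell=\lap f\,\partial_\ell\lap h-\lap h\,\partial_\ell\lap f .$$
Define $W'_\ell$ in the same way from $\tilde f,\tilde h$. Let $\theta$ be regular for $f,\tilde f,h,\tilde h$ and all nonzero $W_\ell,W'_\ell$. Take $z_n$ from Lemma \ref{lma:exp} for this family.

\textbf{Step 1: The quotient $R=\lap h/\lap f$.} Put $\rho_n(w)=R(z_n+w)/R(z_n)-1$. On each ball, $\rho_n$ is holomorphic for large $n$ and tends to zero, because $a_f=a_h$. Hence $\varepsilon_n=|\nabla\rho_n(0)|\to0$. Since $R$ is not constant, some $W_\ell$ is nonzero, and so $\varepsilon_n>0$. From $\partial_\ell R=\lap W_\ell/(\lap f)^2$ we obtain, locally uniformly,
$$\partial_\ell\rho_n(w)=\partial_\ell\rho_n(0)\big(e^{\eta_\ell\cdot w}+o(1)\big),\qquad\eta_\ell=a_{W_\ell}-2a\in\R^d .$$
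If $W_\ell=0$, both sides vanish and we put $\eta_\ell=0$. Pass to a subsequence with $\nabla\rho_n(0)/\varepsilon_n\to m\neq0$. Then $\rho_n/\varepsilon_n$ converges locally uniformly to an entire function $\rho$ with
$$\rho(0)=0,\qquad\partial_\ell\rho(w)=(\ell\cdot m)e^{\eta_\ell\cdot w}\quad(\ell\in E).$$

It follows that $\nabla\rho=\sum_\eta m_\eta e^{\eta\cdot w}$, a finite sum with distinct real exponents and nonzero vectors $m_\eta$. For each $\ell\in E$, at most one $\eta$ has $\ell\cdot m_\eta\ne0$. If two exponents occurred, every $\ell\in E$ would annihilate one of the two corresponding vectors. But a nonzero vector is annihilated by at most $d-1$ elements of $E$. Thus $\nabla\rho=me^{\eta\cdot w}$ for a single $\eta$. If $\eta=0$, then $\rho(w)=m\cdot w$. Otherwise, symmetry of the Hessian gives $m=\mu\eta$ and $\rho(w)=\mu(e^{\eta\cdot w}-1)$ with $\mu\ne0$.

\textbf{Step 2: Inserting the probe.} We have
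$$\frac{\lap h(z_n+w)}{\lap h(z_n)}=(1+\rho_n(w))\frac{\lap f(z_n+w)}{\lap f(z_n)}.$$
Put $w=2\pi i\xi$ and integrate against $\hat\psi_j$. By \eqref{eq:average},
$$\frac{\lap(h\psi_j)(z_n)}{\lap h(z_n)}-\frac{\lap(f\psi_j)(z_n)}{\lap f(z_n)}=\varepsilon_n\left(\int\hat\psi_j(\xi)e^{2\pi ia\cdot\xi}\rho(2\pi i\xi)\,d\xi+o(1)\right).$$
The integral equals $m\cdot\nabla\psi_j(a)$ or $\mu(\psi_j(a+\eta)-\psi_j(a))$. Since $\psi_j(a)\ne0$, we get
$$\frac{\lap(h\psi_j)(z_n)}{\lap(f\psi_j)(z_n)}=R(z_n)\big(1+\varepsilon_n(P_j+o(1))\big),\qquad P_j=\frac{\Delta_1\psi_j}{\psi_j(a)}+\text{const},$$
where $\Delta_1\ne0$ is elementary at $a$ and the constant does not depend on $j$.

Apply the same argument to $\tilde f,\tilde h,\tilde\psi_j$ at the point $-b$, along a further subsequence. It gives a corresponding formula with $0<\varepsilon_n'\to0$ and $Q_j=\overline{\Delta_2\psi_j/\psi_j(b)}+\text{const}$, where $\Delta_2\ne0$ is elementary at $b$. The product of the two left-hand sides is $1/\lambda$. Therefore
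$$\big(1+\varepsilon_n(P_j+o(1))\big)\big(1+\varepsilon'_n(Q_j+o(1))\big)$$
does not depend on $j$. Pass to a subsequence with $\varepsilon_n/(\varepsilon_n+\varepsilon_n')\to\alpha$. Subtracting the expressions for two indices and dividing by $\varepsilon_n+\varepsilon_n'$ shows that $\alpha P_j+(1-\alpha)Q_j$ does not depend on $j$. This is \eqref{eq:second} for the functionals $\alpha\Delta_1$ and $(1-\alpha)\Delta_2$.
\end{proof}

\section{Random phase masks}\label{sec:3}

\subsection{Counting parameters}

The map $(\phi,p)\mapsto(g_\phi(p),\nabla g_\phi(p))$ is smooth on $X\times\R^d$. We call its value the \emph{jet} of $g_\phi$ at $p$.

\begin{lemma}\label{lma:sard}
Let $U\subset X\times\R^r$ be open, and let $\Psi:U\to\R^q$ be $C^1$ with $q>r\geq0$. For almost every $\phi$ there is no $s$ such that $(\phi,s)\in U$, $\Psi(\phi,s)=0$, and the partial differential $D_\phi\Psi(\phi,s)$ is onto.
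\end{lemma}

\begin{proof}
See Appendix \ref{app:B}.
\end{proof}

\begin{lemma}\label{lma:jets}
Almost every $\phi$ has the following property. For all $n$ and all distinct $p_1,\dots,p_n\in\R^d$, the map sending a mask to the jets of its probe at $p_1,\dots,p_n$ has surjective differential at $\phi$.
\end{lemma}

\begin{proof}
See Appendix \ref{app:C}.
\end{proof}

Consider a system of $q$ real $C^1$ equations involving $r$ real parameters and the jets of $g$ at finitely many points, which depend affinely on the parameters. At a given solution some of these points may coincide. We say that the equations are \emph{independent} there if their linearizations with respect to the jets at the distinct points are linearly independent. The two lemmas and the chain rule give the following.

\begin{corollary}\label{cor:count}
If $q>r$, then for almost every mask the system has no solution at which its equations are independent.
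\end{corollary}

We also use an elementary fact: a graph with $n$ vertices and all degrees less than $k$ contains at least $n/k$ pairwise nonadjacent vertices.

\subsection{Admissible probes}

Fix distinct points $x_1,\dots,x_N$, and put $M=16(6d+2)$.

\begin{definition}\label{def:adm}
The probe $g$ is \emph{admissible} for $x_1,\dots,x_N$ if it satisfies the following four conditions.
\begin{itemize}
\item[(G1)] For every $p\in\R^d$, we have $g(p-x_j)=0$ for at most $d$ indices $j$.
\item[(G2)] If $a\neq b$, $(a',b')\ne(a,b)$ and $c\in\C$, then $c\,\Gamma_{a,b}(x_j)\overline{\Gamma_{a',b'}(x_j)}$ is real and positive for at most $4d+2$ indices $j$.
\item[(G3)] Let $a\ne b$ and $\gamma\in\C$. Let $\Delta_1,\Delta_2$ be elementary at $a,b$ and not both zero. Then at most $M$ indices $j$ satisfy both $\Gamma_{a,b}(x_j)\ne0$ and \eqref{eq:second}.
\item[(G4)] Let $m+n=d$ with $m,n\ge0$. Let $v_1,\dots,v_m\in\R^d$ be distinct. For $1\le l\le n$ let $c_l\in\C$ and $a_l,b_l,a'_l,b'_l\in\R^d$, where the vectors $a_l-b_l$ are linearly independent. Let $P$ be the set of all $a_l,b_l$, and $P'$ the set of all $v_i,a'_l,b'_l$. Then there is no set $J$ of $11d$ indices, with $y_j\in\R^d$ and $\lambda_j>0$ for $j\in J$, such that the $2|J|$ sets $P-x_j$, $P'-y_j$ are pairwise disjoint and
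\begin{equation}\label{eq:system}
g(v_i-y_j)=0,\qquad\Gamma_{a_l,b_l}(x_j)=c_l\lambda_j\Gamma_{a'_l,b'_l}(y_j)\ne0
\end{equation}
for all $i$, $l$ and $j\in J$.
\end{itemize}
\end{definition}

\begin{proposition}\label{prop:adm}
For almost every mask, the probe is admissible.
\end{proposition}

\begin{proof}
We show that a failure of any condition gives a solution excluded by Corollary \ref{cor:count}. Only finitely many systems occur.

(G1) For $d+1$ indices, the equations $g(p-x_j)=0$ are $2d+2$ independent real equations in $d$ parameters.

(G2) There are $4d+2$ real parameters. For $4d+3$ indices consider the equations
$$\im\big(c\,\Gamma_{a,b}(x_j)\overline{\Gamma_{a',b'}(x_j)}\big)=0 .$$
The signed measure $\sigma=\delta_a-\delta_b-\delta_{a'}+\delta_{b'}$ is nonzero by the assumptions. At a solution where the products are positive, vary only the arguments of the values of $g$. The $j$th linearization is then a positive multiple of the translate of $\sigma$ by $-x_j$. Distinct translates of a nonzero finitely supported measure are linearly independent, as their Fourier transforms show.

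(G3) For each choice of the types of $\Delta_1,\Delta_2$ there are at most $6d+2$ real parameters. Equation \eqref{eq:second} involves jets at the points of $Q-x_j$, where $Q$ has at most four elements and does not depend on $j$. The set $Q-x_j$ meets at most twelve other sets $Q-x_k$. Among more than $M$ indices we can therefore find $6d+3$ for which these sets are pairwise disjoint.

The left-hand side of \eqref{eq:second} has the form $F_1+\overline{F_2}$, with $F_1,F_2$ holomorphic in the jets. Its differential vanishes only if $dF_1=dF_2=0$. If $\Delta_1\ne0$, then $F_1$ has a nonzero derivative with respect to $\nabla\psi_j(a)$, or with respect to $\psi_j(p')$ for some $p'\neq a$. The same applies to $F_2$ if $\Delta_2\ne0$. So for each of our indices, the real or the imaginary part of \eqref{eq:second} has nonzero linearization. By disjointness, these $6d+3$ real equations are independent.

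(G4) The system \eqref{eq:system} has $2d|J|$ real equations and at most $d(4d+2)+(d+1)|J|$ real parameters. For $|J|=11d$ and $d\ge2$, the first number is larger.

To check independence, list the equations $g(v_i-y_j)=0$ first. They concern distinct points. The edges $\{a_l,b_l\}$ form a forest on $P$, since the vectors $a_l-b_l$ are linearly independent. Hence they can be ordered so that each edge has an endpoint $p_l$ lying on no earlier edge. For each $j$, list the remaining equations in this order. By disjointness, the value $g(p_l-x_j)$ occurs in no earlier equation, and it occurs exactly once in the equation with indices $l,j$. There it, or its conjugate, is multiplied by a nonzero number. The linearized system is thus block triangular with invertible diagonal blocks.
\end{proof}

\section{Position-blind phase retrieval}\label{sec:4}

In this section $g$ is admissible for $x_1,\dots,x_N$, and $f,h\in\obj$.

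\subsection{Matching positions}

We first treat the case in which sufficiently many positions agree.

\begin{proposition}\label{prop:known}
Suppose that $S_f(x_j,\cdot)=\lambda_jS_h(x_j,\cdot)$ for all $j\in J$, where $|J|>M+4d$. Then $h=cf$ for some $c\neq0$, and $\lambda_j=|c|^{-2}$ for all $j\in J$.
\end{proposition}

\begin{proof}
Assume that $f,h$ are linearly independent, and choose $\theta$ as in Proposition \ref{prop:second}. By (G1), there is $J'\subset J$ with $|J'|>M$ such that $\Gamma_{a_f,b_f}(x_j)$ and $\Gamma_{a_h,b_h}(x_j)$ are nonzero for $j\in J'$. Proposition \ref{prop:edge} gives $c_0\ne0$ with
$$\Gamma_{a_f,b_f}(x_j)=c_0\lambda_j\Gamma_{a_h,b_h}(x_j),\qquad j\in J'.$$
Thus $c_0^{-1}\Gamma_{a_f,b_f}(x_j)\overline{\Gamma_{a_h,b_h}(x_j)}>0$ on $J'$, and (G2) forces $(a_h,b_h)=(a_f,b_f)$. It follows that $\lambda_j=1/c_0$ on $J'$. Now Proposition \ref{prop:second} contradicts (G3).

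Hence $h=cf$. The formula for $\lambda_j$ follows because $S_f(x_j,\cdot)\not\equiv0$.
\end{proof}

\subsection{Unknown positions}

Define
$$N_d=2^d\Big(2d+4d^2(M+4d)+88d^3(6d+3)\Big).$$

\begin{proposition}\label{prop:unknown}
Suppose that \eqref{eq:data} holds for all $j\in J$, where $|J|\ge N_d$. Then there is $v\in\R^d$ such that $y_j=x_j+v$ for more than $M+4d$ indices $j\in J$.
\end{proposition}

\begin{proof}
\textbf{Step 1: Each point equals $y_j$ for at most $6d+2$ indices.} If $y_j=y$ for all $j\in J'$, then the patterns $S_f(x_j,\cdot)$, $j\in J'$, are positive multiples of one another. Fix a direction regular for $f$, and write $a=a_f$, $b=b_f$. By \eqref{eq:limit}, all nonzero numbers $\Gamma_{a,b}(x_j)$ with $j\in J'$ have the same argument. Condition (G2) with $a'=b'=a$ shows that at most $4d+2$ indices give a nonzero value. By (G1), at most $2d$ give the value zero.

\textbf{Step 2: Finding $d$ complex equations for each position.} Choose $o\in C_h$ and $\delta>0$ such that $C_h$ contains the ball of radius $\delta$ about $o$, and $C_f$ contains some ball of radius $\delta$. We perform $d$ rounds. Each round shrinks the index set and records either a point $v_i$ or a tuple $(a_l,b_l,a_l',b_l',c_l)$.

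At the start of a round, fewer than $d$ vectors $v_i-o$ and $a_l-b_l$ have been produced. Choose a unit vector $\theta_0$ orthogonal to all of them. Then choose $\theta$, regular for $f$ and $h$, with
$$|\theta-\theta_0|\max\{\diam C_f,\diam C_h\}<\delta .$$
Since $\theta\cdot(a_f-b_f)\ge2\delta$, $\theta\cdot(a_h-o)\ge\delta$ and $\theta\cdot(b_h-o)\le-\delta$, we obtain
$$\theta_0\cdot(a_f-b_f)>0,\qquad\theta_0\cdot(a_h-o)>0,\qquad\theta_0\cdot(b_h-o)<0 .$$
So $a_f-b_f$ is not in the span of the earlier differences, and $a_h,b_h$ differ from all earlier points $v_i$.

Discard the indices with $\Gamma_{a_f,b_f}(x_j)=0$; by (G1) there are at most $2d$. Apply Proposition \ref{prop:edge} to the others. In case (2), record $(a_f,b_f,a_h,b_h,c)$. In case (1), some $p\in\{a_h,b_h\}$ satisfies $g(p-y_j)=0$ for at least half of the indices. Record $p$ as the next $v_i$, and keep only those indices.

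A round that starts with $k$ indices ends with at least $(k-2d)/2$. After $d$ rounds we therefore have data as in (G4), and a set $J_1\subset J$ on which \eqref{eq:system} holds, with
$$|J_1|\ge2^{-d}|J|-2d\ge4d^2(M+4d)+88d^3(6d+3).$$
The sets $P$ and $P'$ have at most $2d$ elements each.

\textbf{Step 3: Separating the equations.} Suppose that the assertion fails. The sets $P-x_j$ and $P'-y_j$ meet only if $y_j-x_j\in P'-P$. Since $|P'-P|\le4d^2$, this happens for at most $4d^2(M+4d)$ indices. Remove them. At least $88d^3(6d+3)$ indices remain.

Put $Z_j=(P-x_j)\cup(P'-y_j)$, so that $1\le|Z_j|\le4d$. A given point lies in $P-x_k$ for at most $2d$ indices $k$. By Step 1, it lies in $P'-y_k$ for at most $2d(6d+2)$ indices $k$. Hence each $Z_j$ meets at most $8d^2(6d+3)$ of the sets $Z_k$, itself included. We can therefore select $11d$ of the remaining indices for which the sets $Z_j$ are pairwise disjoint. This contradicts (G4).
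\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
By Proposition \ref{prop:adm} we may assume that $g$ is admissible. Proposition \ref{prop:unknown} gives a vector $v$ and more than $M+4d$ indices with
$$S_f(x_j,\cdot)=\lambda_jS_h(x_j+v,\cdot)=\lambda_jS_{T_{-v}h}(x_j,\cdot).$$
By Proposition \ref{prop:known}, $h=cT_vf$ and $\lambda_j=|c|^{-2}$ for these indices. The pair $(c,v)$ is unique, since $f$ is nonzero and compactly supported. If there were $N_d$ exceptional indices, the same argument applied to them would show that some of them are not exceptional. This proves the first part.

Now fix $K$. As in Step 2 above, choose $d$ regular directions whose pairs of extreme points $a_l,b_l$ have linearly independent differences. These points depend only on $K$; let $P$ be the set of them. By Corollary \ref{cor:count} with $r=0$, almost surely all $\Gamma_{a_l,b_l}(x_j)$ are nonzero. We claim that almost surely there are no $j$, $y\ne x_j$ and $\lambda>0$ with
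\begin{equation}\label{eq:fixed}
\Gamma_{a_l,b_l}(x_j)=\lambda\Gamma_{a_l,b_l}(y),\qquad l=1,\dots,d .
\end{equation}
If $P-y$ and $P-x_j$ are disjoint, these are $2d$ real equations in $d+1$ parameters. They are independent by the argument for (G4). Otherwise $y$ belongs to a fixed finite set. For each such $y\ne x_j$, the equation $\im\big(\Gamma_{a_1,b_1}(x_j)\overline{\Gamma_{a_1,b_1}(y)}\big)=0$ has no parameters. Its linearization at a solution of \eqref{eq:fixed} is nonzero by the argument for (G2). Corollary \ref{cor:count} proves the claim in both cases.

If $C_f=K$ and $h=cT_vf$, then \eqref{eq:data} and \eqref{eq:limit} give \eqref{eq:fixed} with $y=y_j-v$ and $\lambda=\lambda_j|c|^2$. Hence $y_j=x_j+v$ and $\lambda_j=|c|^{-2}$ for every $j$.
\end{proof}

\subsection{Transmission objects and photon counts}

\begin{proof}[Proof of Theorem \ref{thmB}]
Let $g$ be admissible. Outside $\Omega$ we have $I_f=S_f$ and $I_h=S_h$. The preceding proof gives $h=cT_vf$, together with at least three indices, say $1,2,3$, for which $y_j=x_j+v$ and $\lambda_j=|c|^{-2}$. Put $Q_j=\ft(g\,T_{-x_j}f)$. On $D$, the equality of the patterns reads
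$$|\hat g+Q_j|^2=|c^{-1}\hat g+Q_j|^2,\qquad j=1,2,3 .$$
Suppose that $c\ne1$. Expanding and subtracting gives
$$\re\big((1-c^{-1})\,\hat g\,\overline{(Q_1-Q_k)}\big)=0,\qquad k=2,3.$$
So $(Q_1-Q_2)\overline{(Q_1-Q_3)}$ is real on a nonempty open set where $\hat g\ne0$. By analyticity it is real on $\R^d$. With $u_k=g\,(T_{-x_1}f-T_{-x_k}f)$, this means $u_2*\tilde u_3=u_3*\tilde u_2$.

Since $g\ne0$ almost everywhere,
$$H_{u_k}(\theta)=H_f(\theta)+\max\{-\theta\cdot x_1,-\theta\cdot x_k\}$$
whenever $\theta\cdot x_1\ne\theta\cdot x_k$, and hence for all $\theta$ by continuity. Theorem \ref{thm:supports} gives
$$H_{u_2}(\theta)-H_{u_2}(-\theta)=H_{u_3}(\theta)-H_{u_3}(-\theta).$$
That is, $\theta\cdot(x_1+x_2)=\theta\cdot(x_1+x_3)$ for all $\theta$. This contradicts $x_2\ne x_3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Let $\nu_1$ be the position marginal of $\nu$, and take $N=N_d$. Almost every tuple under $\nu_1^{\otimes N}$ has distinct entries. The set of $(\phi,x_1,\dots,x_N)$ at which admissibility fails is Borel: it is a finite union of projections of $F_\sigma$ sets along Euclidean factors. By Proposition \ref{prop:adm} and Fubini's theorem, almost every mask gives a probe that is admissible for $\nu_1^{\otimes N}$-almost every tuple. Fix such a mask.

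The law of a Cox process determines the law of its directing random measure \cite[Chapter 13]{LP}. Hence the random measures $\lambda S_f(x,\omega)\,d\omega$ under $\nu$ and $\lambda'S_h(y,\omega)\,d\omega$ under $\nu'$ have the same law on $D$. The family of all measures of the second form is $\sigma$-compact in the weak topology, and so is Borel. It follows that for $\nu_1$-almost every $x$, the pattern $S_f(x,\cdot)$ is a positive multiple of some $S_h(y,\cdot)$ on $D$. Choose a tuple of such points for which $g$ is admissible, and apply Propositions \ref{prop:unknown} and \ref{prop:known}.
\end{proof}

\section{Appendix}

\subsection{Proof of Lemma \ref{lma:exp}}\label{app:A}

\begin{proof}
Translating $u_i$ multiplies $\lap u_i$ by an exponential. We may therefore assume that $a_{u_i}=0$ and $\|u_i\|_1=1$ for all $i$. Then
\begin{equation}\label{eq:upper}
\log|\lap u_i(z)|\le H_{u_i}(\re z),\qquad H_{u_i}(\theta)=0,\qquad H_{u_i}(\theta+\eta)=o(|\eta|)\quad(\eta\to0).
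\end{equation}

\textbf{Step 1: A common lower bound.} Put $u=u_1*\dots*u_m$ and $M_n=\sup_{\omega\in\R^d}|\lap u(n\theta+i\omega)|\le1$. By Theorem \ref{thm:supports}, $H_u(\theta)=0$. Given $\varepsilon>0$, there is thus a test function $\chi$, supported in $\{\theta\cdot t>-\varepsilon\}$, with $\int u\chi\ne0$. Fourier inversion gives
$$\left|\int u\chi\right|\le M_n\big\|\ft(\chi e^{-n\theta\cdot t})\big\|_1\le C_\chi M_n(1+n)^{d+1}e^{\varepsilon n}.$$
Hence $\delta_n=n^{-1}\log(2/M_n)\to0$. Choose $\zeta_n\in n\theta+i\R^d$ with $|\lap u(\zeta_n)|\ge M_n/2$. Every factor of $\lap u(\zeta_n)$ has modulus at most one, so
$$\log|\lap u_i(\zeta_n)|\ge-n\delta_n\qquad\text{for all }i.$$

\textbf{Step 2: The gradients are small on average.} Put $R_n=n\sqrt{\delta_n}$. Then $R_n/n\to0$, and $R_n\to\infty$ because $n\delta_n\ge\log2$. Let $B_r$ be the ball of radius $r$ about $0$ in $\C^d$. The functions
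$$v_{i,n}(w)=R_n^{-1}\log|\lap u_i(\zeta_n+R_nw)|$$
are subharmonic. They satisfy $v_{i,n}\le o(1)$ on $B_3$ by \eqref{eq:upper}, and $v_{i,n}(0)\ge-\sqrt{\delta_n}$. The sub-mean value inequality gives $\|v_{i,n}\|_{L^1(B_3)}\to0$.

Every subharmonic $v\not\equiv-\infty$ satisfies
$$\|\nabla v\|_{L^1(B_2)}\le C\|v\|_{L^1(B_3)}.$$
Indeed, testing against a cutoff bounds the mass of its Riesz measure on $B_{5/2}$ by $C\|v\|_{L^1(B_3)}$. The Newton potential of this part of the measure obeys the same bound in $W^{1,1}(B_3)$. The remainder is harmonic on $B_{5/2}$, so interior estimates apply to it.

Consequently, the average $\kappa_n$ of
$$V=\sum_i\big|\nabla\log|\lap u_i|\big|$$
over $\zeta_n+B_{2R_n}$ tends to zero. Choose $r_n\to\infty$ with $r_n\le R_n$ and $r_n^{2d}\kappa_n\to0$. By Fubini's theorem there is $z_n\in\zeta_n+B_{R_n}$ with
$$\int_{z_n+B_{r_n}}V\le Cr_n^{2d}\kappa_n\longrightarrow0 .$$

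\textbf{Step 3: Passing to the limit.} Fix $i$. Let $c_n$ be the mean of $\log|\lap u_i|$ over $z_n+B_1$, and put $F_n(w)=e^{-c_n}\lap u_i(z_n+w)$. By the Poincar\'e inequality, $\log|F_n|\to0$ in $L^1(B_r)$ for every $r$. Subharmonicity then gives $\limsup_n\sup_{B_r}|F_n|\le1$, so $(F_n)$ is a normal family. Every subsequential limit is entire and has modulus one almost everywhere, so it is a unimodular constant. Hence $F_n(0)\ne0$ for large $n$, and $F_n/F_n(0)\to1$ locally uniformly. Discarding finitely many $n$ completes the proof.
\end{proof}

\subsection{Proof of Lemma \ref{lma:sard}}\label{app:B}

\begin{proof}
Let $Z$ be the set of zeros of $\Psi$ at which $D_\phi\Psi$ is onto, and fix a point of $Z$. Since the $\phi_k$ span a dense subspace, there are $q$ of them whose span $Y$ is mapped isomorphically onto $\R^q$ by $D_\phi\Psi$. This remains true on an open neighbourhood of the point. Inside it choose a closed neighbourhood $V\times W$ with $W$ compact. Then
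$$B=\{\phi\in V:\Psi(\phi,s)=0\text{ for some }s\in W\}$$
is closed. For fixed $\phi'\in X$, the implicit function theorem shows that
$$\{(\chi,s)\in Y\times W:\phi'+\chi\in V,\ \Psi(\phi'+\chi,s)=0\}$$
lies in a $C^1$ submanifold of $Y\times\R^r$ of dimension $r$. Its projection to $Y$ is Lebesgue null, since $r<q$. So $B$ meets every translate of $Y$ in a null set.

The $q$ corresponding coefficients $\gamma_k$ have a joint density and are independent of the others. By Fubini's theorem, $B$ has probability zero. As $X\times\R^r$ is separable, countably many such neighbourhoods cover $Z$.
\end{proof}

\subsection{Proof of Lemma \ref{lma:jets}}\label{app:C}

\begin{proof}
Fix $n$. The derivative of $g_\phi(t)$ in the direction $\chi\in X$ is
$$i\int_\Omega A e^{i\phi}\chi\,e^{2\pi it\cdot\xi}\,d\xi .$$
If the differential in question is not onto, a nonzero real-linear functional annihilates its range. Hence there is an exponential polynomial
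$$F(\xi)=\sum_{k=1}^n(\alpha_k+\beta_k\cdot\xi)e^{2\pi ip_k\cdot\xi},\qquad\alpha_k\in\C,\ \beta_k\in\C^d,$$
such that $\im(Ae^{i\phi}F)=0$ on the interior of $\Omega$. We have $F\not\equiv0$, because the $p_k$ are distinct. The function $F$ depends on $r=n(3d+2)$ real parameters.

Fix a countable dense subset of the nonempty open set $\{\xi\in\operatorname{int}\Omega:A(\xi)\ne0\}$. By analyticity, $F$ is nonzero at some $r+1$ distinct points $\xi_0,\dots,\xi_r$ of this subset. Consider the equations $\im(Ae^{i\phi}F)(\xi_l)=0$ for $0\le l\le r$. At our solution, their differential in $\phi$ is
$$\chi\longmapsto\big((Ae^{i\phi}F)(\xi_l)\,\chi(\xi_l)\big)_{l=0}^r .$$
The factors $(Ae^{i\phi}F)(\xi_l)$ are real and nonzero, so this map is onto. By Lemma \ref{lma:sard}, $\phi$ lies in a null set depending only on $n$ and $\xi_0,\dots,\xi_r$. There are countably many such sets.
\end{proof}

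\end{document}
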